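\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\SP}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\form}{\mathcal{Q}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\DA}{D_{\mathbf{A}}}
\newcommand{\DO}{D_{\mathbf{0}}}
\newcommand{\SA}{S_{\mathbf{A}}}
\newcommand{\SO}{S_{\mathbf{0}}}
\newcommand{\RA}{R_{\mathbf{A}}}
\newcommand{\RO}{R_{\mathbf{0}}}
\newcommand{\np}{\mathrm{np}}
\newcommand{\Ht}{\widetilde{H}_{\mathrm{np}}}
\newcommand{\gc}{\gamma_{\mathrm{c}}}
\renewcommand{\Re}{\mathrm{Re}\,}
\newtheorem{theorem}{Theorem}[section]
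\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Higher order estimates]{A short proof of the higher order
estimates for the no-pair operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Matte's general criterion for higher order
estimates and of his higher order estimates for the molecular no-pair
operator of quantum electrodynamics. The no-pair operator, conjugated
with a function of the field energy, is shown to be a small form
perturbation of the operator without electron-photon coupling. This
one bound yields both the semi-boundedness and the estimates of all
orders. The constants in both results are improved.
\end{abstract}

\maketitle

\section{Introduction}

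\noindent
Let $H$ be the Hamiltonian of a system of electrons coupled to the
quantized radiation field and let $\Hf$ be the field energy. This
article is concerned with the higher order estimates
\begin{equation}\label{hoe}
\big\|\Hf^{m/2}(H+C)^{-m/2}\big\|<\infty,\qquad m\in\NN,
\end{equation}
where $C$ is large. Fr\"ohlich, Griesemer, and Schlein \cite{FGS}
proved them for Pauli-Fierz operators in their work on scattering
theory. Matte \cite{M} found a general criterion for \eqref{hoe},
\cite[Theorem~2.1]{M}, and used it to treat the molecular no-pair
operator of Lieb and Loss \cite{LL}; see \cite[Theorem~6.1]{M}. These
are the two main results of \cite{M}. They are applied in the
construction of ground states \cite{KMS,KMSrev}. We know of no other
proof for the no-pair operator that covers all orders.

The difficulty with the no-pair operator is that its Coulomb and field
energies stand between projections which depend on the quantized
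field. In \cite{M} the commutator of the Hamiltonian with powers of
$\Hf$ is estimated term by term. This requires commutator bounds
depending on six exponents, the analysis of the semi-relativistic
Pauli-Fierz operator, and a separate lemma on the electron repulsion.
Semi-boundedness is proved by a further argument, which localizes the
field-dependent projections. Both parts import from \cite{MS}
inequalities controlling the Coulomb singularity in the presence of
the quantized field.

Our starting point is that every function $F=f(\Hf)$ commutes with the
Hamiltonian once the coupling is switched off. Hence $H$ and $FHF^{-1}$
are perturbations of the \emph{same} decoupled operator, and they can
be treated by the same estimate. For the no-pair operator and large
$E$ the outcome is
\begin{equation}\label{idea}
\Re\SP{\psi}{F(H+E)F^{-1}\psi}\ge\tfrac12\,\SP{\psi}{(\Hf+E)\psi},
\end{equation}
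uniformly for $f$ in a class containing the truncated powers up to a
given order. For $F=1$ this is the semi-boundedness of $H$. For
truncated powers it gives \eqref{hoe} in a few lines. No commutator
with $H$ is estimated. The Coulomb singularity is handled by two
inequalities for the \emph{free} Dirac operator, namely Kato's
inequality and the Brown-Ravenhall bound of \cite{EPS,T}.

Several ingredients are borrowed. Conjugation with weights is the
method of Combes and Thomas \cite{CT} and of Agmon \cite{A}. With
weights in the electron position it is applied to the present model in
\cite{MS,KM}. The pull-through argument of Lemma~\ref{le-B}, and the
use of a large shift $E$ to make a Neumann series converge, come from
\cite[Section~3]{MS} and \cite[Section~3]{M}. The closest work besides
\cite{M} is that of K\"onenberg, Matte, and Stockmeyer
\cite[Section~3]{KMS}. They compare the hydrogen-like no-pair operator
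with the decoupled one by means of bounds on $|\DO|^\kappa(\SA-\SO)$,
$\kappa<1$, which extend a bound of \cite{MS}. What we add is that the
comparison survives conjugation, for any number of electrons, and that
it then implies the estimates of all orders. All the estimates just
mentioned are proved below in the form in which we use them.

The article is organized as follows. In Section~\ref{sec-gen} we derive
the general criterion of \cite{M} and its corollaries from a two-term
recursion. The remaining sections are independent of it.
Section~\ref{sec-conj} introduces the Dirac operator and contains two
lemmata on its conjugates. The no-pair operator is treated in
Section~\ref{sec-np}. The appendix contains the lower bound for one
electron and several nuclei without radiation field. The main results
are Theorems~\ref{thm-gen} and~\ref{thm-np}. In the latter, the power
$(3m-2)/2$ of the ground state energy appearing in \cite{M} is lowered
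to $m/2$.

\smallskip
\noindent
{\it Notation.} $\dom(T)$ and $\form(T)$ are the domain and the form
domain of $T$. We write $\wedge$ and $\vee$ for minimum and maximum,
and $\langle y\rangle:=(1+y^2)^{1/2}$. Statements of \cite{M} are
numbered as in the arXiv version.

\section{The general criterion}\label{sec-gen}

\noindent
In this section $H\ge1$ is a self-adjoint operator in a Hilbert space,
$h(\vp,\psi):=\SP{H^{1/2}\vp}{H^{1/2}\psi}$ is its form, and
$\|\vp\|_H:=\|H^{1/2}\vp\|$.

\begin{theorem}\label{thm-gen}
Let $F_\ve\ge0$, $\ve>0$, be bounded self-adjoint operators, let $\sD$
be a form core for $H$, and let $m\in\NN\cup\{\infty\}$. Suppose that
there are constants $c,c_n\ge1$ such that, for all $\ve>0$ and
$\vp,\psi\in\sD$,
\begin{enumerate}
\item[(a)] $F_\ve\psi\in\form(H)$ and
$\|F_\ve\psi\|_H\le K_\ve\|\psi\|_H$, with some $K_\ve<\infty$
independent of $\psi$;
\item[(b)] $\|F_\ve\psi\|\le c\,\|\psi\|_H$;
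\item[(c)] for every $n\in\NN$ with $n<m$,
$$
|h(\vp,F_\ve^n\psi)-h(F_\ve^n\vp,\psi)|
\le c_n\big(\|\vp\|_H^2+\|F_\ve^{n-1}\psi\|_H^2\big).
$$
\end{enumerate}
Put $p_0:=1$ and $p_n:=\prod_{\ell=1}^n(c+2c_\ell)$. Then, for all
$\ve>0$ and $n\in\NN$ with $n\le m$,
$$
\|F_\ve^nH^{-n/2}\|\le c\,p_{n-1}
\le3^{n-1}c^n\prod_{\ell=1}^{n-1}c_\ell.
$$
\end{theorem}

\begin{proof}
Fix $\ve$ and write $F:=F_\ve$. By (a), $F$ acts continuously on
$\form(H)$, so that (b) and (c) extend to $\form(H)$. Replacing
$(\vp,\psi)$ by $(t\vp,\psi/t)$ and minimizing over $t>0$, we may
replace the right side of (c) by $2c_n\|\vp\|_H\|F^{n-1}\psi\|_H$. Set
$$
a_n:=\|F^nH^{-n/2}\|,\qquad b_n:=\|H^{1/2}F^nH^{-(n+1)/2}\|.
$$
Then $a_0=b_0=1$, and $a_n\le c\,b_{n-1}$ by (b). Let $1\le n<m$,
$\vp\in\form(H)$, and $u=H^{-(n+1)/2}\eta$ with $\|\eta\|=1$. Since
$u\in\dom(H)$, we have $h(F^n\vp,u)=\SP{F\vp}{F^{n-1}Hu}$. Thus (b)
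and (c) give
$$
|h(\vp,F^nu)|\le\|F\vp\|\,\|F^{n-1}Hu\|+2c_n\|\vp\|_H\|F^{n-1}u\|_H
\le(c\,a_{n-1}+2c_nb_{n-1})\|\vp\|_H.
$$
That is, $b_n\le c\,a_{n-1}+2c_nb_{n-1}$. By induction,
$a_n\vee b_n\le p_n$ for $n<m$. Hence $a_n\le c\,p_{n-1}$ for $n\le m$.
Finally, $c+2c_\ell\le3c\,c_\ell$.
\end{proof}

\begin{corollary}\label{cor-comm}
Suppose in addition that {\rm(c)} holds with $\|\vp\|^2$ in place of
$\|\vp\|_H^2$. Then, for $n<m$, the form $[F_\ve^n,H]H^{-n/2}$ on
$\form(H)\times\form(H)$ is bounded, with norm at most
$2c_np_{n-1}\le2\,(3c)^{n-1}\prod_{\ell=1}^nc_\ell$.
\end{corollary}

\begin{proof}
Let $\vp,\psi\in\form(H)$ and $u=H^{-n/2}\psi$. The same scaling gives
$$
|h(\vp,F_\ve^nu)-h(F_\ve^n\vp,u)|\le2c_nb_{n-1}\|\vp\|\,\|\psi\|,
$$
and we have seen that $b_{n-1}\le p_{n-1}$.
\end{proof}

\noindent
The regularization is removed in the same way as in \cite{M}.

\begin{corollary}\label{cor-lim}
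Let $A\ge0$ be self-adjoint, $\kappa>0$, and
$F_\ve=A^\kappa(1+\ve A)^{-\kappa}$. Under the hypotheses of
Theorem~\ref{thm-gen}, $T:=A^{\kappa n}H^{-n/2}$ is everywhere defined
and $\|T\|\le c\,p_{n-1}$, for $n\le m$. Under those of
Corollary~\ref{cor-comm} and for $n<m$, $T$ maps $\dom(H)$ into itself
and $\|[A^{\kappa n},H]H^{-n/2}\|\le2c_np_{n-1}$.
\end{corollary}

\begin{proof}
The first claim follows by monotone convergence in the spectral
representation of $A$. By dominated convergence,
$F_\ve^nH^{-n/2}\to T$ strongly as $\ve\searrow0$. Therefore,
Corollary~\ref{cor-comm} implies
$$
|\SP{H\vp}{T\psi}-\SP{\vp}{TH\psi}|\le2c_np_{n-1}\|\vp\|\,\|\psi\|,
\qquad\vp,\psi\in\dom(H).
$$
This shows $T\psi\in\dom(H^*)=\dom(H)$ and the asserted bound.
\end{proof}

\section{Conjugation estimates}\label{sec-conj}

\noindent
Let $\mathscr{F}_{\mathrm b}$ be the bosonic Fock space over
$L^2(\mathcal{A}\times\ZZ_2,dk)$, where
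$\mathcal{A}=\{\V{k}\in\RR^3:|\V{k}|\ge\mu\}$ for some $\mu\ge0$ and
$k=(\V{k},\lambda)$. Let $\mathscr{C}_0\subset\mathscr{F}_{\mathrm b}$
consist of the vectors with finitely many non-zero components, each of
them bounded and compactly supported. For $N\in\NN$ electrons we put
$$
\sH:=L^2\big((\RR^3\times\ZZ_4)^N\big)\otimes\mathscr{F}_{\mathrm b},
\qquad
\sD:=C_0^\infty\big((\RR^3\times\ZZ_4)^N\big)\otimes\mathscr{C}_0,
$$
the second tensor product being algebraic. The Pauli principle is
imposed in Section~\ref{sec-np}. Our assumptions on the dispersion
relation $\omega$ and the form factor $\V{G}$ are those of \cite{M}.

\begin{hypothesis}\label{hyp}
The function $\omega(k)=\omega(\V{k})$ is measurable, with
$0<\omega(k)\le|\V{k}|$ for $\V{k}\ne0$. The function
$\V{G}_\V{x}(k)\in\CC^3$ is jointly measurable, is bounded and
continuously differentiable in $\V{x}\in\RR^3$, and satisfies
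$\V{G}_\V{x}(-\V{k},\lambda)=\overline{\V{G}_\V{x}(\V{k},\lambda)}$.
With $\|\cdot\|_\infty$ denoting the supremum over $\V{x}$, there are
$d_{-1},d_0,d_1,\ldots\in(0,\infty)$ such that
$$
2\int\omega(k)^\ell\|\V{G}(k)\|_\infty^2\,dk\le d_\ell^2,\qquad
2\int\omega(k)^{-1}\|\mathrm{curl}\,\V{G}(k)\|_\infty^2\,dk\le d_1^2.
$$
\end{hypothesis}

\noindent
We set $\Hf:=d\Gamma(\omega)$,
$\V{A}:=a^\dagger(\V{G}_\V{x})+a(\V{G}_\V{x})$, and
$$
\DO:=-i\valpha\cdot\nabla_\V{x}+\beta,\qquad
\DA:=\DO+\valpha\cdot\V{A},
$$
where $\alpha_1,\alpha_2,\alpha_3,\beta$ are the Dirac matrices. A
superscript $(i)$ means that an operator acts on the $i$-th electron.
In this section $i$ is fixed and mostly omitted. The definition of the
no-pair model rests on the following standard facts; see \cite{LL} and
\cite[Sections~3 and~6]{M}. Each $\DA^{(i)}$ is essentially
self-adjoint on $\sD$, its closure satisfies $|\DA^{(i)}|\ge1$, and the
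spectral projections of $\DA^{(1)},\ldots,\DA^{(N)}$ commute. By the
spectral theorem, $\RA(y):=(\DA-iy)^{-1}$ and $\SA:=\DA|\DA|^{-1}$ obey
\begin{equation}\label{sgn}
\|\RA(y)\|\le\langle y\rangle^{-1},\qquad
\SA\psi=\lim_{\tau\to\infty}\int_{-\tau}^\tau\RA(y)\psi\,\frac{dy}{\pi}.
\end{equation}
The same holds for $\RO(y)$ and $\SO$, which belong to $\DO$.

From now on $m\in\NN$ is fixed, $E\ge1$ is a parameter, and
$$
\Theta:=(\Hf+E)^{1/2},\qquad\text{so that}\quad
\|\psi\|\le E^{-1/2}\|\Theta\psi\|.
$$
In this section $C$ denotes constants depending only on $m$, $d_{-1}$,
and $d_m$. Note that $\omega^\ell\le\omega^{-1}+\omega^m$ for
$-1\le\ell\le m$. The usual relative bounds on creation and
annihilation operators give
\begin{equation}\label{rb}
\|\valpha\cdot\V{A}\,\psi\|\le C\,\|\Theta\psi\|,\qquad
\psi\in\dom(\Theta).
\end{equation}

We call $F=f(\Hf)$ a \emph{weight of order} $n\ge0$ if
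$f:[0,\infty)\to(0,\infty)$ satisfies
\begin{equation}\label{weight}
\big|\ln f(t+s)-\ln f(t)\big|\le\frac n2\,\ln\Big(1+\frac{s}{t+E}\Big),
\qquad s,t\ge0.
\end{equation}
The weight is \emph{regular} if $F$ and $F^{-1}$ are bounded. Inversion
preserves the order, orders add under multiplication, and $\Theta$ has
order $1$. Every vector in $\sD$ lies in a spectral subspace of $\Hf$
belonging to a bounded interval. Hence $F\sD=\sD$, and $\sD$ is a core
for $F$. For $L\ge1$, the function $(f\wedge L)\vee L^{-1}$ defines a
regular weight $F_L$ of the same order. For each $\psi\in\sD$ we have
$F_L^{\pm1}\psi=F^{\pm1}\psi$ when $L$ is large.

Let $X$ be a bounded operator. If the form $\SP{F\vp}{XF^{-1}\psi}$ on
$\sD\times\sD$ is bounded, we denote the corresponding bounded operator
by $X^F$. As $\sD$ is a core for $F$, it then follows that $X$ maps
$\dom(F)$ into itself and that $FX=X^FF$ on $\dom(F)$. In particular,
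$(XY)^F=X^FY^F$. If $F$ is regular, then $X^F=FXF^{-1}$, and
\begin{equation}\label{shift}
\Theta X^F\psi=X^{\Theta F}\Theta\psi,\qquad\psi\in\dom(\Theta),
\end{equation}
whenever $X^{\Theta F}$ exists.

\begin{lemma}\label{le-B}
For every regular weight $F$ of order $m$, the operator
$B_F:=F\valpha\cdot\V{A}F^{-1}-\valpha\cdot\V{A}$ extends from $\sD$ to
a bounded operator, and $\|B_F\|\le CE^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\psi\in\sD$. The pull-through formula
$a(k)g(\Hf)=g(\Hf+\omega(k))a(k)$ yields
$(Fa(k)F^{-1}-a(k))\psi=g_k(\Hf)a(k)\Theta^{-1}\psi$, where, with
$\omega=\omega(k)$,
$$
g_k(t):=\Big(\frac{f(t)}{f(t+\omega)}-1\Big)(t+\omega+E)^{1/2}.
$$
Put $r:=\omega/(t+E)\le\omega$. By \eqref{weight} and the mean value
theorem,
$$
|g_k(t)|\le(t+E)^{1/2}\big((1+r)^{(m+1)/2}-1\big)
\le m\,E^{-1/2}\,\omega\,(1+\omega)^{(m-1)/2}.
$$
We use $\|\valpha\cdot\V{z}\|\le\sqrt2\,|\V{z}|$, the Cauchy-Schwarz
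inequality, and
$\int\omega\|a(k)\Theta^{-1}\psi\|^2dk
=\|\Hf^{1/2}\Theta^{-1}\psi\|^2\le\|\psi\|^2$ to get
$$
\big\|\big(F\valpha\cdot a(\V{G})F^{-1}-\valpha\cdot a(\V{G})\big)\psi\big\|
\le\frac{m}{E^{1/2}}
\Big(2\int\omega(1+\omega)^{m-1}\|\V{G}(k)\|_\infty^2\,dk\Big)^{1/2}\|\psi\|.
$$
The creation part of $B_F$ is the formal adjoint of the annihilation
part of $B_{1/F}$, so it obeys the same bound.
\end{proof}

\noindent
We assume henceforth that $E$ is so large that the bound in
Lemma~\ref{le-B} is at most $1/2$.

\begin{lemma}\label{le-S}
{\rm(i)} For every weight $F$ of order $m$, the operator $\SA^F$ exists
and
\begin{equation}\label{S1}
\|\SA^F-\SA\|\le CE^{-1/2}.
\end{equation}
{\rm(ii)} For every regular weight $F$ of order $m-1$, the operator
$\SA^F-\SO$ maps $\dom(\Theta)$ into $\dom(|\DO|^{1/2})$, and
\begin{equation}\label{S2}
\big\||\DO|^{1/2}(\SA^F-\SO)\psi\big\|\le CE^{-1/6}\|\Theta\psi\|,
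\qquad\psi\in\dom(\Theta).
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $F$ be regular. Then $F\DA F^{-1}=\DA+B_F$, because both sides
are closed, have $\sD$ as a core, and agree there. Thus
$\RA(y)^F=(\DA+B_F-iy)^{-1}$, and the Neumann series gives
\begin{equation}\label{res}
\|\RA(y)^F\|\le2\langle y\rangle^{-1},\qquad
\|\RA(y)^F-\RA(y)\|\le CE^{-1/2}\langle y\rangle^{-2}.
\end{equation}
Integrating by means of \eqref{sgn} we obtain \eqref{S1}. For a general
weight $F$ we apply these bounds to $F_L$ and let $L\to\infty$ in the
forms on $\sD\times\sD$. So \eqref{S1} and \eqref{res} hold for all
weights of order $m$.

(ii) Let $u:=\RA(y)^F\psi$. Since $\Theta F$ has order $m$,
\eqref{shift} and \eqref{res} show that
$\|\Theta u\|\le2\langle y\rangle^{-1}\|\Theta\psi\|$. We test the
equation $(\DA+B_F-iy)u=\psi$ against $\sD$, which is a core for $\DO$,
and find
$$
\big(\RA(y)^F-\RO(y)\big)\psi=-\RO(y)(\valpha\cdot\V{A}+B_F)u.
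$$
Now $\||\DO|^{3/4}\RO(y)\|\le\langle y\rangle^{-1/4}$. Together with
\eqref{rb} this gives
$$
\big\||\DO|^{3/4}\big(\RA(y)^F-\RO(y)\big)\psi\big\|
\le C\langle y\rangle^{-5/4}\|\Theta\psi\|.
$$
The right side is integrable in $y$ and $|\DO|^{3/4}$ is closed. Hence
$\eta:=(\SA^F-\SO)\psi$ satisfies
$\||\DO|^{3/4}\eta\|\le C\|\Theta\psi\|$. By (i) we also have
$\|\eta\|\le C\|\psi\|\le CE^{-1/2}\|\Theta\psi\|$. H\"older's
inequality,
$\||\DO|^{1/2}\eta\|\le\||\DO|^{3/4}\eta\|^{2/3}\|\eta\|^{1/3}$,
now implies \eqref{S2}.
\end{proof}

\section{The no-pair operator}\label{sec-np}

\noindent
Let $e>0$. We consider $K\in\NN$ nuclei at distinct positions
$\mathscr{R}=(\V{R}_1,\ldots,\V{R}_K)$, whose atomic numbers
$\mathscr{Z}=(Z_1,\ldots,Z_K)$ satisfy
\begin{equation}\label{subcrit}
0\le e^2Z_k<\gc:=2/(2/\pi+\pi/2),\qquad k=1,\ldots,K.
\end{equation}
The letter $I$ runs through the subsets of $\{1,\ldots,N\}$ with one or
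two elements. The Coulomb potential is $\sum_IV_I$, where
$$
V_{\{i\}}:=-\sum_{k=1}^K\frac{e^2Z_k}{|\V{x}_i-\V{R}_k|},\qquad
V_{\{i,j\}}:=\frac{e^2}{|\V{x}_i-\V{x}_j|}.
$$
We introduce the commuting projections
$$
P_i:=\tfrac12(1+\SA^{(i)}),\quad P_I:=\prod_{i\in I}P_i,\quad
P:=\prod_{i=1}^NP_i,\quad P^\bot:=1-P.
$$
Let $\sH_N$ and $\sD_N$ be the parts of $\sH$ and $\sD$ that are
antisymmetric in the electron variables. The no-pair operator in
$P\sH_N$, and its extension to $\sH_N$ introduced in \cite{M}, are
given by
\begin{align*}
H_\np&:=P\Big(\sum_i\DA^{(i)}+\sum_IV_I+\Hf\Big)P&&\text{on }P\sD_N,\\
\Ht&:=\sum_i|\DA^{(i)}|+\sum_IP_IV_IP_I+P\Hf P+P^\bot\Hf P^\bot
&&\text{on }\sD_N.
\end{align*}
We read these expressions as quadratic forms. The proof below shows
that they are well-defined, semi-bounded, and closable, and we use the
same symbols for their Friedrichs extensions. Finally,
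$$
E_\np:=\inf\sigma(H_\np),\qquad H_\np':=\Ht-E_\np P+1.
$$

\begin{theorem}\label{thm-np}
Assume Hypothesis~\ref{hyp} and \eqref{subcrit}. For every $m\in\NN$
there is some $E\ge1$, depending only on
$m,N,e,\mathscr{Z},\mathscr{R},d_{-1}$, and $d_m$, such that
$\Ht+E\ge1/2$, $\dom((\Ht+E)^{m/2})\subset\dom(\Hf^{m/2})$, and
\begin{equation}\label{main1}
\big\|(\Hf+E)^{m/2}(\Ht+E)^{-m/2}\big\|\le2^{m/2}.
\end{equation}
Moreover, $\dom((H_\np'\vee1)^{m/2})\subset\dom(\Hf^{m/2})$ and
\begin{align}\nonumber
\big\|\Hf^{m/2}(H_\np-E_\np+1)^{-m/2}\big\|_{P\sH_N\to\sH_N}
&\le\big\|\Hf^{m/2}(H_\np'\vee1)^{-m/2}\big\|\\
&\le(2E)^{m/2}(1+|E_\np|)^{m/2}.\label{main2}
\end{align}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~6.1]{M}. Indeed, $m/2\le(3m-2)/2$, and we
may take $d_m^2\le d_1^2+d_{m+5}^2$ since
$\omega^m\le\omega+\omega^{m+5}$. That theorem is formulated on the
understanding that $H_\np'\ge1$, in which case $H_\np'\vee1=H_\np'$.

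We write $H_\np'\vee1$ because $H_\np'\ge1$ can fail on the auxiliary
subspace $P^\bot\sH_N$. To see this, take $\V{G}=0$, $N=2$, and $K$
nuclei of a fixed positive charge in the unit ball. Let
$u_\pm\in H^1(\RR^3,\CC^4)$ be normalized with $\SO u_\pm=\pm u_\pm$.
The Slater determinant of $u_+$ and $u_-$, times the vacuum, is
annihilated by $P$. The expectation of $H_\np'$ in this state is at
most $c_1-c_2K$, with $c_1,c_2>0$ independent of $K$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-np}]
Constants $C$ may now depend on $N,e,\mathscr{Z},\mathscr{R}$ as well,
but not on $E$ or on the weights. We work in $\sH$ until Step~3.

\smallskip\noindent
{\it Step 1: the weighted lower bound.}
Put $M_i:=|\DO^{(i)}|^{1/2}$ and
$$
\form:=\dom(\Theta)\cap\bigcap_i\dom(M_i),\qquad
\|\psi\|_\form^2:=\sum_i\|M_i\psi\|^2+\|\Theta\psi\|^2.
$$
This is a Hilbert space containing $\sD$ as a dense subspace, and
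regular weights act continuously on it. So does each $P_i$. For the
norms involving $\Theta$ and $M_i$ this follows from
Lemma~\ref{le-S}(i) with $F=\Theta$ and from Lemma~\ref{le-S}(ii) with
$F=1$. For $j\ne i$, $M_j$ commutes with $P_i$. Kato's inequality
$|\V{x}|^{-1}\le\frac\pi2|\DO|$ (see \cite{H}) gives
\begin{equation}\label{kato}
\big\||V_I|^{1/2}\psi\big\|\le C\,\|M_i\psi\|,\qquad
\text{for each }i\in I.
\end{equation}
Hence the form of $\Ht+E$ is well-defined on $\sD$. It reads
\begin{align}\nonumber
q(\vp,\psi):={}&\sum_i\SP{\vp}{|\DA^{(i)}|\psi}
+\sum_I\SP{P_I\vp}{V_IP_I\psi}\\
&+\big\{\SP{\Theta P\vp}{\Theta P\psi}
+\SP{\Theta P^\bot\vp}{\Theta P^\bot\psi}\big\}.\label{q}
\end{align}
Let $\Lambda_i$ and $\Lambda_I$ be the projections $P_i$ and $P_I$ for
$\V{G}=0$. The decoupled form is
\begin{equation}\label{q0}
q_0(\vp,\psi):=\sum_i\SP{M_i\vp}{M_i\psi}
+\sum_I\SP{\Lambda_I\vp}{V_I\Lambda_I\psi}+\SP{\Theta\vp}{\Theta\psi}.
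\end{equation}
It is bounded on $\form$ by \eqref{kato}. Dropping the repulsion and
applying Lemma~\ref{le-BR} to each electron we find
$$
q_0(\psi,\psi)\ge(1-\theta)\sum_i\|M_i\psi\|^2+(1-Nb/E)\|\Theta\psi\|^2,
$$
with $\theta<1$ and $b$ independent of $E$. Lemma~\ref{le-comp} below
shows that
$$
|q(F\vp,F^{-1}\psi)-q_0(\vp,\psi)|\le CE^{-1/6}\|\vp\|_\form\|\psi\|_\form,
\qquad\vp,\psi\in\sD,
$$
for every regular weight $F$ of order $m-1$. We can therefore fix $E$,
depending only on the quantities named in the theorem, such that
\begin{equation}\label{garding}
\Re q(F\psi,F^{-1}\psi)\ge\frac{1-\theta}2\sum_i\|M_i\psi\|^2
+\frac12\,\|\Theta\psi\|^2
\end{equation}
for all these $F$ and all $\psi\in\sD$. Choosing $F=1$ we see that
$q(\psi,\psi)$ is equivalent to $\|\psi\|_\form^2$ on $\sD$. So $q$
extends to a closed form with domain $\form$, and \eqref{garding}
extends to all $\psi\in\form$. Let $H\ge1/2$ be the self-adjoint
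operator in $\sH$ associated with this form.

\smallskip\noindent
{\it Step 2: the higher order estimates.}
We claim that, for $n=0,1,\ldots,m$,
\begin{equation}\label{ind}
\dom(H^{n/2})\subset\dom(\Theta^n),\qquad
\|\Theta^nu\|\le2^{n/2}\|H^{n/2}u\|.
\end{equation}
The case $n=0$ is trivial, and the case $n=1$ is \eqref{garding} with
$F=1$. Let $2\le n\le m$, assume \eqref{ind} for $n-2$, and let
$u\in\dom(H^{n/2})$. For $L\ge1$, $F:=(\Theta\wedge L)^{n-1}$ is a
regular weight of order $m-1$ with $\Theta^{-1}F\le\Theta^{n-2}$.
Inserting $\psi=Fu$ into \eqref{garding} we obtain
$$
\tfrac12\|\Theta Fu\|^2\le\Re\SP{F^2u}{Hu}
\le\|\Theta Fu\|\,\|\Theta^{n-2}Hu\|
\le2^{(n-2)/2}\|\Theta Fu\|\,\|H^{n/2}u\|.
$$
Thus $\|\Theta Fu\|\le2^{n/2}\|H^{n/2}u\|$. Letting $L\to\infty$ we get
\eqref{ind} by monotone convergence.

\smallskip\noindent
{\it Step 3: restriction to the physical subspace.}
The form $q$ is invariant under permutations of the electrons. Hence
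$H$ is reduced by $\sH_N$, and its part there has $\sD_N$ as a form
core. This part is $\Ht+E$, so \eqref{main1} follows from \eqref{ind}.

Each term in \eqref{q} is continuous on $\form$; for the kinetic terms
this follows from Lemma~\ref{le-comp} with $F=1$. So \eqref{q} remains
valid on $\form$ in the sense of forms. It shows that
$q(P\vp,\psi)=q(\vp,P\psi)$. Indeed, this is clear for the kinetic and
field terms. For the potential terms we note that $P_IP_k=P_I$ if
$k\in I$, and that $P_k$ commutes with $V_I$ if $k\notin I$.
Consequently, $P$ commutes with $\Ht$. Since $P$ is continuous on
$\form$, the part of $\Ht$ in $P\sH_N$ has $P\sD_N$ as a form core. On
$P\sD_N$ its form is that of $H_\np$, so this part equals $H_\np$. The
part of $H_\np'\vee1$ in $P\sH_N$ is therefore $H_\np-E_\np+1$, which
gives the first inequality in \eqref{main2}. Finally, by the joint
spectral calculus of $\Ht$ and $P$,
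$$
0<\Ht+E=H_\np'+E_\np P+E-1\le(E+|E_\np|)\,(H_\np'\vee1).
$$
The operators on both sides commute, so we may raise this inequality to
the power $m$. Together with \eqref{main1} this yields the remaining
assertions.
\end{proof}

\begin{lemma}\label{le-comp}
Let $F$ be a regular weight of order $m-1$ and $\vp,\psi\in\sD$. Each
summand in \eqref{q}, the curly bracket counting as one, evaluated at
$(F\vp,F^{-1}\psi)$ differs from the corresponding summand in
\eqref{q0} by at most $CE^{-1/6}\|\vp\|_\form\|\psi\|_\form$.
\end{lemma}

\begin{proof}
{\it Kinetic energy.} We omit the index $i$. Since $|\DA|=\DA\SA$ and
$F^{-1}\DA F=\DO+\valpha\cdot\V{A}+B_{1/F}$ on $\sD$, the difference is
\begin{align*}
\SP{F\vp}{|\DA|F^{-1}\psi}-\SP{\vp}{|\DO|\psi}
={}&\SP{\DO\vp}{(\SA^F-\SO)\psi}\\
&+\SP{(\valpha\cdot\V{A}+B_{1/F})\vp}{\SA^F\psi}.
\end{align*}
By \eqref{S2} the first term on the right is bounded by
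$CE^{-1/6}\|M\vp\|\,\|\Theta\psi\|$. By \eqref{rb} and \eqref{S1} the
second one is bounded by
$C\|\Theta\vp\|\,\|\psi\|\le CE^{-1/2}\|\Theta\vp\|\,\|\Theta\psi\|$.

\smallskip\noindent
{\it Potential energy.} As $F$ commutes with $V_I$, we have
$$
\SP{P_IF\vp}{V_IP_IF^{-1}\psi}=\SP{P_I^{1/F}\vp}{V_IP_I^F\psi}.
$$
By \eqref{kato}, $\||V_I|^{1/2}\Lambda_I\psi\|\le C\|\psi\|_\form$. So
it suffices to show that
\begin{equation}\label{pot}
\big\||V_I|^{1/2}(P_I^F-\Lambda_I)\psi\big\|\le CE^{-1/6}\|\Theta\psi\|,
\end{equation}
and to apply this bound to both $F$ and $1/F$. Put
$\Delta_i:=P_i^F-\Lambda_i$. By \eqref{S2},
$\|M_i\Delta_i\eta\|\le CE^{-1/6}\|\Theta\eta\|$ for
$\eta\in\dom(\Theta)$. In view of \eqref{kato} this proves \eqref{pot}
for $I=\{i\}$. For $I=\{i,j\}$ we write
$P_I^F-\Lambda_I=\Delta_iP_j^F+\Lambda_i\Delta_j$. We use \eqref{kato}
with $M_i$ for the first summand and with $M_j$, which commutes with
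$\Lambda_i$, for the second. The left side of \eqref{pot} is then at
most
$$
C\|M_i\Delta_iP_j^F\psi\|+C\|M_j\Delta_j\psi\|
\le CE^{-1/6}\big(\|\Theta P_j^F\psi\|+\|\Theta\psi\|\big).
$$
Finally, $\|\Theta P_j^F\psi\|\le C\|\Theta\psi\|$ by \eqref{shift} and
\eqref{S1}.

\smallskip\noindent
{\it Field energy.} Let $X$ be $P$ or $P^\bot$. Applying \eqref{S1} to
each factor of $P$ we get $\|X^W-X\|\le CE^{-1/2}$, for every weight
$W$ of order $m$. By \eqref{shift},
$$
\SP{\Theta XF\vp}{\Theta XF^{-1}\psi}
=\SP{X^{\Theta/F}\Theta\vp}{X^{\Theta F}\Theta\psi}.
$$
This differs from $\SP{\Theta\vp}{X\Theta\psi}$ by at most
$CE^{-1/2}\|\Theta\vp\|\,\|\Theta\psi\|$. It remains to add the two
contributions and to use $P+P^\bot=1$.
\end{proof}

\appendix

\section{Semi-boundedness without radiation field}

\noindent
Here all operators act in $L^2(\RR^3,\CC^4)$. We put $M:=|\DO|^{1/2}$
and $\Lambda^\pm:=\frac12(1\pm\SO)$. Evans, Perry, and Siedentop
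\cite{EPS} showed that $\Lambda^+(\DO-\gc/|\V{x}|)\Lambda^+$ is bounded
below, and Tix \cite{T} showed that it is positive. That is,
\begin{equation}\label{tix}
\gc\,\big\||\V{x}|^{-1/2}\Lambda^+\psi\big\|^2\le\|M\Lambda^+\psi\|^2,
\qquad\psi\in\dom(M).
\end{equation}
The extension to several nuclei is known; compare \cite{BE}. We include
a short proof.

\begin{lemma}\label{le-BR}
Assume \eqref{subcrit} and set
$v:=\sum_ke^2Z_k/|\V{x}-\V{R}_k|$. There are $\theta\in(0,1)$ and
$b>0$, depending only on $e,\mathscr{Z},\mathscr{R}$, such that
$$
\|v^{1/2}\Lambda^+\psi\|^2\le\theta\,\|M\psi\|^2+b\,\|\psi\|^2,
\qquad\psi\in\dom(M).
$$
\end{lemma}

\begin{proof}
Choose $\chi_1,\ldots,\chi_K\in C_0^\infty(\RR^3,[0,1])$ with disjoint
supports and $\chi_k=1$ near $\V{R}_k$. With
$\gamma:=e^2\max_kZ_k<\gc$ we have
$v\le\gamma\sum_k\chi_k^2/|\V{x}-\V{R}_k|+C$. The operators
$M\Lambda^\pm$ are Fourier multipliers whose symbols have bounded
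gradients. In momentum space the kernel of $[M\Lambda^\pm,\chi_k]$ is
thus dominated by
$C|\V{p}-\V{p}'|\,|\widehat\chi_k(\V{p}-\V{p}')|$. By Young's
inequality these commutators are bounded.

Let $u:=\Lambda^+\psi$. We apply \eqref{tix} to $\Lambda^+\chi_ku$ and
Kato's inequality to $\Lambda^-\chi_ku$, both translated by $\V{R}_k$.
Since $\Lambda^-u=0$, this gives
\begin{align*}
\big\||\V{x}-\V{R}_k|^{-1/2}\chi_ku\big\|
&\le\gc^{-1/2}\|M\Lambda^+\chi_ku\|+(\pi/2)^{1/2}\|M\Lambda^-\chi_ku\|\\
&\le\gc^{-1/2}\|\chi_kMu\|+C\|u\|.
\end{align*}
We square, sum over $k$, and use $\sum_k\chi_k^2\le1$. The assertion
follows with any $\theta\in(\gamma/\gc,1)$.
\end{proof}

\end{document}
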